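\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cF}{\mathcal F}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Min}{Min}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Positive Weights and the Reduced Fiber Ring]
{Positive Weights and the Reduced Fiber Ring of a Monomial Ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Singla proved that the reduced fiber ring of an extremal monomial ideal
is the inverse limit of the semigroup rings attached to the compact faces
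of its Newton polyhedron. We give a short self-contained proof, which
applies to every nonzero monomial ideal. To each monomial of the Rees
ring we attach a convex set of weight vectors. If this set is empty, the
monomial is nilpotent in the fiber ring. Otherwise its connectedness
shows that the monomial has a well defined coefficient in each element of
the inverse limit.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field, $A=K[x_1,\ldots,x_n]$ and $\mm=(x_1,\ldots,x_n)$. We
fix a nonzero monomial ideal $I\subset A$ with minimal monomial
generators $f_j=x^{a_j}$, $j=1,\ldots,r$. Its Rees ring is
$R=A[f_1t,\ldots,f_rt]$, and its fiber ring is $\cF(I)=R/\mm R$. We write
$\cF_c$ for the set of nonempty compact faces of the Newton polyhedron
$\conv(I)$, and $K[F]=K[f_jt\colon a_j\in F]$ for $F\in\cF_c$.

Singla \cite[Theorem 4.9]{Si} proved that
\[
\cF(I)_{\red}\cong\varprojlim_{F\in\cF_c}K[F]
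\]
when $I$ is \emph{extremal}, that is, when all $a_j$ are vertices of
$\conv(I)$. Her proof first decides which products of the $f_j$ are
minimal generators of the powers of $I$, using integral closures and an
induction over the noncompact faces. It then computes the radical of the
defining ideal of $\cF(I)$, and finally lifts the elements of the inverse
limit to a polynomial ring. Polini, Sammartano and Ulrich
\cite[Section 6]{PSU} have described $\cF(I)_{\red}$ for all monomial
ideals in different terms, by means of Rees valuations. Their description
extends Singla's formula to zero-dimensional ideals, and in their
introduction they ask whether the formula extends to nonextremal ideals
of arbitrary dimension.

The isomorphism can also be approached through toric face rings. On that
route one classifies the multigraded primes of $R$ by the faces of its
cone \cite[Theorem 6.1.7]{BH}, matches those containing $\mm$ with the
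compact faces of $\conv(I)$, and recognizes $\cF(I)_{\red}$ as a toric
face ring. Such a ring is an inverse limit, see Bruns, Koch and R\"omer
\cite[Proposition 2.2]{BKR}. This limit includes the empty face, and to
remove it one shows that the complex of compact faces is connected.

The proof given here needs none of these results. It rests on a single
observation: the compact faces are the faces $F_u$ on which a positive
weight vector $u$ is minimized, and for a fixed monomial $w\in R$ the
condition $w\in K[F_u]$ is a system of linear inequalities in $u$. If the
system is solvable, its solution set is connected, and this lets us glue
the coefficients of $w$. If it is not, Farkas' lemma writes a power of
$w$ as an element of $\mm R$.

In Section 1 we recall the description of the compact faces and Farkas'
lemma, both with proofs. In Section 2 we prove the isomorphism for an
arbitrary $I$, see Theorem \ref{limit}. In Section 3 we deduce that
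Singla's formulas for the defining ideal and the minimal primes of
$\cF(I)_{\red}$ also hold for an arbitrary $I$. Thus the question in
\cite{PSU} has a positive answer.

The tools are classical. Face projections and monomial bases are standard
for toric face rings \cite{BKR}. In multiobjective optimization, positive
weights are used to describe the minimal points of a polyhedron
\cite{ABB,Is} and to prove that they form a connected set \cite{Na}.
Sturmfels \cite[Chapter 8]{St} uses linear programming duality in a
similar way to find the radical of an initial ideal of a toric ideal.

\section{Some Preliminaries on Compact Faces and Linear Inequalities}

The coordinates of $u\in\RR^n$ are denoted by $u(1),\ldots,u(n)$. The
exponents of the monomials in $I$ form the set
$\{a_1,\ldots,a_r\}+\NN^n$, whose convex hull is
\[
\conv(I)=\conv\{a_1,\ldots,a_r\}+\RR^n_{\geq0}.
\]
A nonempty face is the set of points at which a linear form
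$\langle\,\cdot\,,u\rangle$ attains its minimum on $\conv(I)$. If some
$u(i)<0$, there is no minimum. If some $u(i)=0$, the face is unbounded in
the $i$th direction. If $u\in\RR^n_{>0}$, the minimum is
$c(u)=\min_j\langle a_j,u\rangle$, and the face is
\[
F_u=\conv\{a_j\colon\langle a_j,u\rangle=c(u)\}.
\]
Hence $\cF_c=\{F_u\colon u\in\RR^n_{>0}\}$, and this set is finite.

The only other fact we need is Farkas' lemma. We include its usual proof
by Fourier--Motzkin elimination, see \cite[Section 12.2]{Sch}.

\begin{Lemma}\label{farkas}
Let $h_1,\ldots,h_s\in\QQ[z_1,\ldots,z_n]$ have degree at most one. If
the inequalities $h_k\geq0$ have no common solution in $\RR^n$, then some
linear combination of the $h_k$ with coefficients in $\NN$ is a negative
constant.
\end{Lemma}

\begin{proof}
It suffices to find nonnegative rational coefficients. For $n=0$ one of
the $h_k$ is a negative constant. For $n>0$ we rescale by positive
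rational numbers, so that each $h_k$ has the form $z_n-\alpha$,
$\beta-z_n$ or $\gamma$, with $\alpha,\beta,\gamma$ free of $z_n$.
Consider all the inequalities $\gamma\geq0$ and
$(z_n-\alpha)+(\beta-z_n)\geq0$. They have no common solution in
$\RR^{n-1}$, since otherwise we could choose $z_n$ at least every
$\alpha$ and at most every $\beta$, and so solve the original system. The
induction hypothesis, applied to these inequalities, gives the required
combination.
\end{proof}

\section{The reduced fiber ring as an inverse limit}

We first set up the inverse system. The monomials $w=x^at^m$ in $R$ form
a $K$-basis of $R$, and each is a product of the generators $x_i$ and
$f_jt$. For $u\in\RR^n_{>0}$ we put
\[
\deg_u(x^at^m)=\langle a,u\rangle-m\,c(u).
\]
This degree is additive. It is zero on the $f_jt$ with $a_j\in F_u$, and
positive on all other generators. So the monomials of degree zero are
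exactly those of $K[F_u]$, while the others have positive degree and span
an ideal of $R$. Therefore, for each $F\in\cF_c$, deleting the monomials
outside $K[F]$ defines a $K$-algebra homomorphism
$\pi_F\colon R\to K[F]$.

For $G\subset F$ let $\pi_{GF}\colon K[F]\to K[G]$ be the restriction of
$\pi_G$. It fixes $f_jt$ if $a_j\in G$ and sends it to zero otherwise, so
these maps form the inverse system considered in \cite{Si}. Since
$K[G]\subset K[F]$, we have $\pi_{GF}\circ\pi_F=\pi_G$, and we obtain a
homomorphism
\[
\pi=(\pi_F)\colon R\longrightarrow\varprojlim_{F\in\cF_c}K[F].
\]

\begin{Theorem}\label{limit}
For every nonzero monomial ideal $I$, the map $\pi$ is surjective with
kernel $\Rad(\mm R)$. Hence
$\cF(I)_{\red}\cong\varprojlim_{F\in\cF_c}K[F]$.
\end{Theorem}

\begin{proof}
For a monomial $w=x^at^m\in R$ let
$U(w)=\{u\in\RR^n_{>0}\colon w\in K[F_u]\}$. As $w\in K[F_u]$ is
equivalent to $\deg_uw\leq0$, we have
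\[
U(w)=\{u\in\RR^n_{>0}\colon\langle ma_j-a,u\rangle\geq0
\text{ for }j=1,\ldots,r\}.
\]
In particular, $U(w)$ is convex.

\medskip
\emph{Step 1: $\pi$ is surjective.}
Let $(g_F)$ be an element of the inverse limit, and let $u\in U(w)$. For
$u'\in U(w)$ close to $u$ we have $F_{u'}\subset F_u$, because the strict
inequalities among the numbers $\langle a_j,u\rangle$ persist at $u'$.
Thus $g_{F_{u'}}=\pi_{F_{u'}}(g_{F_u})$, and $\pi_{F_{u'}}$ does not
delete $w$. So the coefficient of $w$ in $g_{F_u}$ is a locally constant
function of $u$ on the convex set $U(w)$, and hence is a constant
$\lambda_w$. Put $g=\sum\lambda_ww$, summed over all $w$ with
$U(w)\neq\emptyset$. Only finitely many terms are nonzero, since there
are finitely many $g_F$. By construction $\pi_F(g)=g_F$ for all
$F\in\cF_c$.

\medskip
\emph{Step 2: $\Ker\pi=\Rad(\mm R)$.}
Each $\pi_F$ maps to a domain and kills the $x_i$, so
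$\Rad(\mm R)\subset\Ker\pi$. Conversely, $\Ker\pi$ is spanned by the
monomials $w=x^at^m$ with $U(w)=\emptyset$. For such a monomial, the
inequalities $z_i-1\geq0$ and $\langle ma_j-a,z\rangle\geq0$ have no
common solution. By Lemma \ref{farkas} there are $v\in\NN^n$ and
$l_1,\ldots,l_r\in\NN$ such that
\[
\sum_{i=1}^nv(i)(z_i-1)+\sum_{j=1}^rl_j\langle ma_j-a,z\rangle
\]
is a negative constant. The constant term gives $v\neq0$. The linear part
gives $la=v+m\sum_jl_ja_j$, where $l=\sum_jl_j$. Therefore $l>0$ and
\[
w^l=x^v\prod_{j=1}^r(f_jt)^{ml_j}\in\mm R.\qedhere
\]
\end{proof}

\begin{Remark}
The limit does not change if one admits the empty face, with
$K[\emptyset]=K$ and with $\pi_{\emptyset F}$ taking constant terms.
Indeed, Step 1 for $w=1$ shows that all $g_F$ have the same constant
term.
\end{Remark}

\begin{Example}
Let $I=(x^8,x^6y,x^2y^7,y^{12})\subset K[x,y]$, as in
\cite[Example 4.8]{Si}. The monomial $w=f_1f_3t^2=x^{10}y^7t^2$ is
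nonzero in $\cF(I)$. The inequalities of $U(w)$ for $j=2,3$ are
$2u(1)-5u(2)\geq0$ and $-6u(1)+7u(2)\geq0$. Twice the first plus the
second reads $-2u(1)-3u(2)\geq0$. Hence $U(w)=\emptyset$, and the same
coefficients give $w^3=x^2y^3(f_2t)^4(f_3t)^2\in\mm R$.
\end{Example}

\section{On the defining ideal and the analytic spread}

In \cite{Si} the defining ideal of $\cF(I)_{\red}$ is computed on the way
to the inverse limit. Here it is a consequence.

Let $T=K[y_1,\ldots,y_r]$, let $\varphi\colon T\to R$ send $y_j$ to
$f_jt$, and put $D=\varphi^{-1}(\mm R)$, so that $\cF(I)\cong T/D$. For
$F\in\cF_c$ let $P_F=(y_j\colon a_j\notin F)$, and let $B_F$ be the ideal
of $T$ generated by the kernel of $\varphi$ on $K[y_j\colon a_j\in F]$.
We write $\cF_{mc}$ for the set of maximal elements of $\cF_c$. For
extremal ideals the following result is
\cite[Proposition 4.5 and Corollary 4.6]{Si}.

\begin{Corollary}\label{radical}
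For every nonzero monomial ideal $I$ one has
\[
\Rad D=\bigcap_{F\in\cF_{mc}}(P_F+B_F)
=\Bigl(\bigcap_{F\in\cF_{mc}}P_F\Bigr)+\sum_{F\in\cF_{mc}}B_F,
\]
and $F\mapsto(P_F+B_F)/D$ is a bijection from $\cF_{mc}$ to the set
$\Min(\cF(I))$ of minimal primes.
\end{Corollary}

\begin{proof}
The ideal $Q_F=P_F+B_F$ is the kernel of the surjection
$\pi_F\circ\varphi\colon T\to K[F]$, so it is prime. Theorem \ref{limit}
gives $\Rad D=\bigcap_{F\in\cF_c}Q_F$. If $G\subset F$, then
$Q_F\subset Q_G$, since $\pi_G$ factors through $\pi_F$. The converse
holds as well, because $y_j\in Q_F$ exactly when $a_j\notin F$. This
proves the first equality and the bijection.

Since $B_F\subset D$ and $P_F\subset Q_F$, the ideal on the right is
contained in $\Rad D$. Now let $h\in\Rad D$. Write $h=\sum_wh_w$, where
$h_w$ collects the terms of $h$ whose monomial is mapped to $w$ by
$\varphi$. By additivity of $\deg_u$, such a monomial lies outside $P_F$
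if and only if $w\in K[F]$. So if $w$ lies in no $K[F]$ with
$F\in\cF_{mc}$, then $h_w\in\bigcap_{F\in\cF_{mc}}P_F$. If $w$ lies in
some such $K[F]$, then $h_w\in K[y_j\colon a_j\in F]$, and $\varphi(h_w)$
is the $w$-term of $\pi_F(\varphi(h))=0$. In this case $h_w\in B_F$.
\end{proof}

As in \cite[Corollary 4.10]{Si}, we recover the formula of
Bivi\`a-Ausina \cite{BA} for the analytic spread of a monomial ideal.

\begin{Corollary}
$\dim\cF(I)=\max\{\dim F\colon F\in\cF_c\}+1$.
\end{Corollary}

\begin{proof}
By Corollary \ref{radical}, the quotients of $\cF(I)$ by its minimal
primes are the rings $K[F]$ with $F\in\cF_{mc}$. The dimension of $K[F]$
is the rank of the set of vectors $(a_j,1)$ with $a_j\in F$, which is
$\dim F+1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABB} K.~J. Arrow, E.~W. Barankin and D. Blackwell,
\emph{Admissible points of convex sets}, in: Contributions to the Theory
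of Games II, Princeton University Press, 1953, 87--91.

\bibitem{BA} C. Bivi\`a-Ausina, \emph{The analytic spread of monomial
ideals}, Comm. Algebra \textbf{31} (2003), 3487--3496.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay Rings},
revised edition, Cambridge University Press, 1998.

\bibitem{BKR} W. Bruns, R. Koch and T. R\"omer, \emph{Gr\"obner bases and
Betti numbers of monoidal complexes}, Michigan Math. J. \textbf{57}
(2008), 71--91; arXiv:0707.4527.

\bibitem{Is} H. Isermann, \emph{Proper efficiency and the linear vector
maximum problem}, Operations Research \textbf{22} (1974), 189--191.

\bibitem{Na} P.~H. Naccache, \emph{Connectedness of the set of
nondominated outcomes in multicriteria optimization}, J. Optim. Theory
Appl. \textbf{25} (1978), 459--467.

\bibitem{PSU} C. Polini, A. Sammartano and B. Ulrich, \emph{Behrend
function and blowup algebras}, preprint, 2026, arXiv:2608.04713.

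\bibitem{Sch} A. Schrijver, \emph{Theory of Linear and Integer
Programming}, Wiley, 1986.

\bibitem{Si} P. Singla, \emph{Minimal monomial reductions and the reduced
fiber ring of an extremal ideal}, Illinois J. Math. \textbf{51} (2007),
1085--1102; arXiv:math/0512456.

\bibitem{St} B. Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes},
University Lecture Series 8, American Mathematical Society, 1996.

\end{thebibliography}

\end{document}
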